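\documentclass[pra,aps,amsfonts,amsmath,onecolumn]{revtex4}
\usepackage{bm}
\newcommand{\rv}{\bm{\mathrm{r}}}
\newcommand{\pv}{\bm{\mathrm{p}}}
\newcommand{\uv}{\bm{\mathrm{u}}}
\newcommand{\ev}{\bm{\mathrm{e}}}
\newcommand{\nablav}{\bm{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Trig}{\Theta_{\mathit{rigid}}}
\newcommand{\Tirr}{\Theta_{\mathit{irrot}}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sect.~\ref{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title{Moment of inertia of a superfluid trapped Fermi gas beyond slow rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment of inertia $\Theta$ of a trapped Fermi gas in the BCS phase is
known in closed form for infinitesimal angular velocity $\Omega$, if either
the spatial variation of the gap $\Delta$ or the finite size of the system is
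neglected. We remove these restrictions within quasiclassical BCS theory,
allowing for any trap, any temperature, and any ratio $\hbar\omega/\Delta$. It
is shown that $\Theta$ cannot increase if the gap is raised anywhere, and that
a rotation cannot raise the self-consistent gap at any point. The main result
is that the angular momentum obeys $dL/d\Omega\ge\Theta$ at every angular
velocity, including the regimes of pair breaking and of vortices. The
constant-gap formula of Urban and Schuck, evaluated with the local gap at the
trap center, thereby becomes a lower bound on the slope of the whole
self-consistent curve $L(\Omega)$. The proof maps each classical orbit onto a
two-dimensional Coulomb gas. We also bound the deviation from rigid rotation
and obtain the self-consistent $\Theta$ of a rectangular box explicitly.
\end{abstract}
\maketitle

\section{Introduction}

A reduced moment of inertia is one of the most direct signatures of
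superfluidity. In atomic Fermi gases both this reduction \cite{Riedl} and
quantized vortices \cite{Zwierlein} have been observed. Besides harmonic
traps, box potentials are now available \cite{Mukherjee}.

The microscopic theory goes back to Migdal's work on nuclei \cite{Migdal},
which Farine, Schuck, and Vi\~nas carried over to trapped atoms \cite{Farine}.
Urban and Schuck \cite{US} extended it to non-zero temperature $T$. For a
harmonic trap rotating slowly around the $z$ axis, and a gap $\Delta$ taken to
be constant, they found
\begin{equation}
\Theta_{\mathit{US}}(\Delta)=\Trig\Big(1-
\frac{8\omega_x^2\omega_y^2\,G_+G_-}
{(\omega_x^2+\omega_y^2)(\omega_+^2G_++\omega_-^2G_-)}\Big)\,.
\label{us}
\end{equation}
Here $\omega_\pm=\omega_y\pm\omega_x$ and $G_\pm=G(\hbar\omega_\pm)$, with the
function $G$ given in \Eq{G} below. This formula contains the finite-size
parameter $\hbar\omega/\Delta$ to all orders. However, the true gap varies
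strongly across the cloud. Urban later included this variation, but only in
the limit $\hbar\omega/\Delta\to0$, where a local two-fluid model results
\cite{Urban} (see Ref.~\cite{Baym} for the unitary gas). At finite $\Omega$,
pair breaking has been studied in the local-density approximation (LDA)
\cite{Bausmerth,US08}, and there are numerical solutions for particular
parameters, without \cite{Iskin} and with \cite{Simonucci} vortices. We know
of no general result which retains the gap profile, the finite size, and a
finite $\Omega$ together.

In this article we derive such a result. Let $L(\Omega)$ be the equilibrium
angular momentum, and let $\Theta[\Delta]$ be the linear-response moment of
inertia belonging to a profile $\Delta(\rv)$. We will show that
\begin{equation}
\frac{dL}{d\Omega}\;\ge\;\Theta[\Delta_0]\;\ge\;\Theta[\Delta_c]
\qquad\mbox{for all }\Omega\,.
\label{main}
\end{equation}
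Here $\Delta_0(\rv)$ is the self-consistent gap of the gas at rest, and the
constant $\Delta_c$ is the largest LDA gap in the cloud, both at the given
temperature. Discontinuities of $L$ are allowed, but they must be upward. In a
harmonic trap $\Theta[\Delta_c]=\Theta_{\mathit{US}}(\Delta_c)$. Both
inequalities are sharp: the first becomes an equality for $\Omega\to0$, and
the second is an equality in a box. In Ginzburg-Landau theory, where the phase
stiffness is local and proportional to $|\Delta|^2$, statements of this kind
are elementary. The difficulty here is that the response is non-local over the
whole cloud and non-linear in both $\Delta$ and $\Omega$.

Sections \ref{formalism} and \ref{linres} adapt known quasiclassical
techniques to the trap and give the functional $\Theta[\Delta]$. In
\Sec{orbit} we derive two inequalities for a single orbit by combining
bosonization with correlation inequalities of statistical mechanics. They lead
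to \Eq{main} in \Sec{finite}. Explicit formulas and consequences follow in
\Sec{results}, and \Sec{summary} states the scope of the results. The removal
of an ultraviolet cutoff is deferred to the appendix.

\section{Quasiclassical formalism}
\label{formalism}

We consider two equally populated spin states with
$h=\pv^2/2m+V(\rv)-\mu$, and set $\hbar=k_B=1$. The potential $V$ includes the
Hartree field. It may be smooth or have specularly reflecting walls, and the
cloud $V<\mu$ is bounded and connected. In the rotating frame one adds
$-\Omega L_z$ to $h$, where $L_z=xp_y-yp_x$.

We work to leading order in a Fermi energy which is large compared with $T$,
$\Delta$, $\omega$, and $\Omega L_z$. Nothing is assumed about the ratios of
these four energies. As in Ref.~\cite{US}, shell effects and the influence of
pairing on the density are absent at this order. The same is true for the
centrifugal potential, which is of order $(\Omega L_z)^2/\mu$. The words
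``all $\Omega$'' refer to this limit. Although it implies $\Omega\ll\omega$,
it contains the scales on which vortices enter ($\Omega L_z\sim\omega$, up to
a logarithm) and on which pairing is destroyed ($\Omega L_z\sim\Delta$ or
$\Delta^2/\omega$). The temperature is positive but may be arbitrarily small.

In this limit the Hartree-Fock-Bogoliubov equations reduce to Eilenberger's
equations \cite{Eilenberger} along the classical orbits with $h=0$. The
classical motion preserves the measure
\begin{equation}
d\Gamma=\frac{d^3r\,d^3p}{(2\pi)^3}\,\delta(h)\,,\qquad
\int\!d\Gamma\,[\pv\cdot\uv(\rv)]^2=m\int\!d^3r\,\rho\,\uv^2\,,
\label{measure}
\end{equation}
where $\rho$ is the Thomas-Fermi density per spin state and $\uv$ is any
vector field. In particular, $\Trig=2\int d\Gamma\,L_z^2$. We use the Riccati
form of the equations \cite{Schopohl},
\begin{equation}
\dot a=\Delta-2(\nu-i\Omega L_z)a-\Delta^*a^2\,,\qquad
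-\dot b=\Delta^*-2(\nu-i\Omega L_z)b-\Delta b^2\,.
\label{riccati}
\end{equation}
The dot is the time derivative along the orbit, and $\nu=(2n+1)\pi T$ always
denotes a positive Matsubara frequency. The required solutions are those with
$|a|,|b|<1$ at all times. Neighboring solutions satisfy
\begin{equation}
\frac{d}{dt}\ln\frac{|\delta a|}{1-|a|^2}
=-2\nu\,\frac{1+|a|^2}{1-|a|^2}\le-2\nu\,.
\label{contraction}
\end{equation}
Hence $a$ is unique and forgets the distant past exponentially. The same holds
for $b$ with the direction of time reversed.

The interaction enters through $\Lambda(\rv)=\ln[T/T_c(\rv)]$, where
$T_c(\rv)$ is the critical temperature of a homogeneous gas of the local
density. For scattering length $a_s<0$ one has
$T_c\propto\eps_F\exp(-\pi/2k_F|a_s|)$. We only use that $T_c(\rv)$ is
continuous, and positive except possibly on the Thomas-Fermi surface. No LDA
is implied by this parametrization of the coupling. Relative to the normal gas
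at rest, the grand potential in the rotating frame is
\begin{equation}
F[\Delta;\Omega]=-\frac{\Trig\Omega^2}{2}+\int\!d\Gamma\,\Big\{\Lambda|\Delta|^2
-2\pi T\sum_\nu\Big[2\re(\Delta^*a)-\frac{|\Delta|^2}{\nu}\Big]\Big\}\,.
\label{F}
\end{equation}
We admit all H\"older continuous complex functions $\Delta(\rv)$, with or
without vortices, and make the usual assumption that $F$ attains its minimum
$F(\Omega)$ among them. For H\"older exponent $c>0$ one has
$a=\Delta/2\nu+O(\nu^{-1-c})$, and similarly for $b$, so the frequency sums
converge uniformly. The angular momentum is $L=-dF(\Omega)/d\Omega$.

It is useful to express $F$ through determinants, in the spirit of
Ref.~\cite{Kosztin}. On a given orbit, a change of the phases of $a$ and $b$
which vanishes at $t=0$ removes $\Omega$ from \Eq{riccati} and replaces
$\Delta$ by
\begin{equation}
q(t)=\Delta[\rv(t)]\,\exp\Big(-2i\Omega\int_0^t\!dt'\,L_z(t')\Big)\,.
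\label{q}
\end{equation}
Suppose first that $q$ vanishes outside a finite interval. Then
$a=\psi_2/\psi_1$, where
\begin{equation}
\dot\psi_1=q^*\psi_2\,,\qquad\dot\psi_2=q\psi_1-2\nu\psi_2\,,\qquad
\psi(-\infty)=(1,0)\,.
\label{linear}
\end{equation}
Iteration gives for $D_\nu=\psi_1(+\infty)=\exp\int dt\,q^*a$ the series
\begin{equation}
D_\nu[q]=\sum_{n\ge0}\ \int_{t_1'<t_1<\dots<t_n'<t_n}\
\prod_{j=1}^n dt_j'\,dt_j\;q(t_j')\,q^*(t_j)\,e^{-2\nu(t_j-t_j')}\,.
\label{D}
\end{equation}
We define
\begin{equation}
\ln Z[q]=\sum_\nu\Big(\ln|D_\nu[q]|^2-\frac1\nu\int\!dt\,|q|^2\Big)\,.
\label{Z}
\end{equation}
For an infinite orbit, let $q_{t_0}$ be $q$ times a fixed kind of cutoff,
equal to one on $[0,t_0]$ and falling linearly to zero within unit time. By
\Eq{contraction} the ends contribute only a bounded amount to $\ln Z$. The
invariance of $d\Gamma$ therefore gives
\begin{equation}
F[\Delta;\Omega]=-\frac{\Trig\Omega^2}{2}+\int\!d\Gamma\,\Lambda|\Delta|^2
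-\lim_{t_0\to\infty}\frac{2\pi T}{t_0}\int\!d\Gamma\,\ln Z[q_{t_0}]\,.
\label{FZ}
\end{equation}

The system adjoint to \Eq{linear} has a solution proportional to $(1,b)$.
First-order perturbation theory, in which we also allow a time-dependent
change of $\nu$, thus yields
\begin{equation}
\delta\ln D_\nu=\int\!dt\,
\frac{a\,\delta q^*+b\,\delta q-2ab\,\delta\nu}{1+ab}\,.
\label{variation}
\end{equation}
Stationarity of $F$ is then equivalent to Eilenberger's gap equation,
\begin{equation}
\Lambda\Delta=Q[\Delta;\Omega]\equiv
2\pi T\sum_\nu\Big(\langle f\rangle_{\hat p}-\frac{\Delta}{\nu}\Big)\,,\qquad
f=\frac{a}{1+ab}+\Big(\frac{b}{1+ab}\Big)^{\!*}\,,
\label{gap}
\end{equation}
where $\langle\dots\rangle_{\hat p}$ averages over the direction of $\pv$ at
fixed $\rv$. Since $Q$ is bounded, every solution vanishes where $T_c(\rv)$
does.

\section{Linear response for an arbitrary gap profile}
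\label{linres}

Let $\Delta(\rv)\ge0$ be the gap at rest. Since $F$ is invariant under
$(\Delta,\Omega)\to(\Delta^*,-\Omega)$, the modulus of the gap does not couple
to the rotation in linear order. Only a phase appears,
$\Delta\to\Delta e^{2im\Omega s(\rv)}$, with a real function $s$. According to
\Eq{q}, rotation and phase together amount to $\delta\nu=-i\Omega w$, where
\begin{equation}
w=L_z-\pv\cdot\nablav s=\pv\cdot\uv\,,\qquad
\uv=\ev_z\times\rv-\nablav s\,.
\end{equation}
The first-order change of $\ln D_\nu$ is imaginary and drops out of $F$. For
the second order we vary \Eq{variation} once more, using
\begin{equation}
\delta a(t)=-2\int_{-\infty}^t\!dt'\,a(t')\,\delta\nu(t')\,
e^{-2\int_{t'}^t(\nu+\Delta a)}\,.
\end{equation}
Since $b(t)$ does not depend on earlier times, the symmetric kernel
$\mathcal G(t,t')=2\pi T\sum_\nu\delta^2\ln D_\nu/\delta\nu(t)\delta\nu(t')$
is
\begin{equation}
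\mathcal G(t,t')=2\pi T\sum_\nu\frac{4\,a(t')\,b(t)}{[1+a(t)b(t)]^2}\,
e^{-2\int_{t'}^t(\nu+\Delta a)}\qquad(t>t')\,.
\label{kernel}
\end{equation}
A kernel of this type is known from planar proximity structures \cite{Belzig}.
Inserting it into \Eq{FZ}, we find
\begin{gather}
F[\Delta e^{2im\Omega s};\Omega]-F[\Delta;0]
=\frac{\Omega^2}{2}\big(K[\Delta;s]-\Trig\big)+o(\Omega^2)\,,
\label{second}\\
K[\Delta;s]=2\int\!d\Gamma\int\!dt\;w(0)\,\mathcal G(0,t)\,w(t)\,.
\end{gather}
The phase adjusts itself to minimize $F$, so that
\begin{equation}
\Theta[\Delta]=\Trig-\inf_s K[\Delta;s]\,.
\label{theta}
\end{equation}
This defines $\Theta[\Delta]$ for any profile. The physical moment of inertia
is $\Theta=\Theta[\Delta_0]$, and the minimization over $s$ supplies the
Migdal term.

For a constant gap one has $a=b=\Delta/(\nu+E_\nu)$ with
$E_\nu=\sqrt{\nu^2+\Delta^2}$. The kernel then becomes
$2\pi T\sum_\nu(\Delta/E_\nu)^2e^{-2E_\nu|t-t'|}$, with Fourier transform
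\begin{equation}
G(\eps)=2\pi T\sum_\nu\frac{\Delta^2}{E_\nu(E_\nu^2+\eps^2/4)}\,.
\label{G}
\end{equation}
This is the Matsubara form of the function denoted $G(\eps/2\Delta)$ in
Ref.~\cite{US}, and $G(0)=\rho_s/\rho$ is the superfluid fraction. If instead
one neglects the variation of $\Delta$ and $w$ over the range of the kernel,
$K$ becomes $2m\int d^3r\,\rho_s(\rv)\uv^2$. This is the local two-fluid model
of Ref.~\cite{Urban}.

\section{Two inequalities for a single orbit}
\label{orbit}

Write $q=Ae^{i\phi}$ with $A\ge0$, and define the cost of the phase,
\begin{equation}
W[A,\phi]=\ln Z[A]-\ln Z[Ae^{i\phi}]\,.
\end{equation}
In this section we prove that
\begin{gather}
0\le W[A,\phi]\le W[A',\phi]\qquad\mbox{if }A(t)\le A'(t)\mbox{ for all }t\,,
\label{mono}\\
W[A,\phi+\chi]+W[A,\phi-\chi]\le2W[A,\phi]+2W[A,\chi]\,,
\label{para}
\end{gather}
whenever all arguments of $Z$ are H\"older continuous and vanish outside a
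finite interval. The frequency sum is essential. For instance, the term
$\Delta^2/E_\nu^3$ in $G(0)$ decreases with $\Delta$ if $\Delta>\sqrt2\,\nu$,
so \Eq{mono} is false for a single $\nu$.

We therefore treat all frequencies at once. Equation (\ref{linear}) is a
one-dimensional Dirac equation with mass $q(t)$. Its determinant is the
partition function of a two-dimensional Coulomb gas, or sine-Gordon model,
with fugacities proportional to $q$ and $q^*$ \cite{Coleman,Cornu}. The two
dimensions are the orbit time $t$ and the imaginary time $\tau$, which we
combine into $\zeta=e^{2\pi T(t+i\tau)}$. Let $\theta(\zeta)$ be the real
Gaussian field with zero mean and covariance
\begin{equation}
\langle\theta(\zeta)\theta(\zeta')\rangle=\int_{\ell^2}^\infty\frac{dv}{v}\,
\exp\Big(-\frac{|\zeta-\zeta'|^2}{4v}-\kappa^2v\Big)\,,
\label{cov}
\end{equation}
where $\ell$ and $\kappa$ are ultraviolet and infrared cutoffs. With Euler's
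constant $\gamma$, define
\begin{equation}
M=\int\!dn\;A(t)\cos[\theta(\zeta)+\phi(t)]\,,\qquad
dn=\frac{e^{\gamma/2}\,d^2\zeta}{4\pi^2T\ell\,|\zeta|}\,,\qquad
\mathcal Z(\phi)=\langle e^M\rangle\,.
\label{M}
\end{equation}
The precise correspondence, derived in the appendix from results of
Bauerschmidt and Webb \cite{BW}, is
\begin{equation}
\ln Z[Ae^{i\phi}]=\lim_{\kappa\to0}\lim_{\ell\to0}
\Big(\ln\mathcal Z(\phi)-\int\!dt\,C_{\ell\kappa}(t)A^2(t)\Big)\,.
\label{boson}
\end{equation}
The counterterm does not depend on $\phi$ and cancels in $W$. It is thus
sufficient to prove both inequalities at finite cutoffs, with
$W=\ln[\mathcal Z(0)/\mathcal Z(\phi)]$. There $M$ is bounded and all
expansions converge.

Following Ginibre \cite{Ginibre}, take two independent copies
$\theta_1,\theta_2$ of the field. The combinations $X=(\theta_1+\theta_2)/2$
and $Y=(\theta_1-\theta_2)/2$ are independent and have the same distribution.
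Moreover,
\begin{equation}
\cos(\theta_1+\phi)+\cos(\theta_2+\chi)=
2\cos\Big(X+\frac{\phi+\chi}{2}\Big)\cos\Big(Y+\frac{\phi-\chi}{2}\Big)\,.
\end{equation}
Expanding the exponential, we obtain
\begin{equation}
\mathcal Z(\phi)\mathcal Z(\chi)=\sum_{k\ge0}\frac{2^k}{k!}
\int\prod_{j=1}^k(dn_jA_j)\;c_k[\phi+\chi]\,c_k[\phi-\chi]\,,\qquad
c_k[\phi]=\Big\langle\prod_{j=1}^k\cos\Big(X_j+\frac{\phi_j}{2}\Big)\Big\rangle\,,
\label{double}
\end{equation}
where the index $j$ stands for the point $\zeta_j$. The right-hand side is a
scalar product of $c[\phi+\chi]$ and $c[\phi-\chi]$. Setting $\chi=0$ shows
that the squared norm of $c[\phi]$ is $\mathcal Z(\phi)\mathcal Z(0)$. The
Schwarz inequality now gives
\begin{equation}
\mathcal Z^2(\phi)\,\mathcal Z^2(\chi)\le
\mathcal Z(\phi+\chi)\,\mathcal Z(\phi-\chi)\,\mathcal Z^2(0)\,,
\end{equation}
which is \Eq{para}.

Next we vary $A$ by $\delta A\ge0$. In the doubled system,
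$\mathcal Z(\phi)\mathcal Z(0)\,\delta W$ is obtained by inserting
$\int dn\,\delta A\,[\cos\theta_2-\cos(\theta_1+\phi)]$. The bracket equals
$2\sin(X+\phi/2)\sin(Y+\phi/2)$, and the same expansion yields
\begin{equation}
\mathcal Z(\phi)\mathcal Z(0)\,\delta W=\sum_{k\ge0}\frac{2^{k+1}}{k!}
\int\!dn_0\,\delta A_0\prod_{j=1}^k(dn_jA_j)\,
\Big\langle\sin\Big(X_0+\frac{\phi_0}{2}\Big)
\prod_{j=1}^k\cos\Big(X_j+\frac{\phi_j}{2}\Big)\Big\rangle^{\!2}\ge0\,.
\end{equation}
Integration from $0$ to $A$ and from $A$ to $A'$ proves \Eq{mono}.

These two arguments are borrowed from other fields. Ginibre's method was
applied to Coulomb gases by Fr\"ohlich and Park \cite{FP}, and to twisted
rotator models by Messager, Miracle-Sol\'e, and Pfister \cite{MMP}. Equation
(\ref{para}) is the analog of an inequality of Regev and Stephens-Davidowitz
for Gaussian sums over lattices \cite{RSD}. What we add is their application
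to the quasiclassical BCS functional.

\section{The self-consistent gas at finite angular velocity}
\label{finite}

By \Eq{FZ}, the average of $W$ per unit time over the orbits is
\begin{equation}
\mathcal W[\Delta;\Omega]=\lim_{t_0\to\infty}\frac{2\pi T}{t_0}\int\!d\Gamma\,W
=F[\Delta;\Omega]-F[|\Delta|;0]+\frac{\Trig\Omega^2}{2}\,.
\label{calW}
\end{equation}
It inherits both inequalities. From $\mathcal W\ge0$ we see that the gap at
rest, $\Delta_0$, can be chosen non-negative. We also see that a gas which is
normal at rest has a normal equilibrium state at every $\Omega$, and we
exclude this trivial case. Then $\Delta_0>0$ wherever $T_c>0$. Indeed, at a
zero of $\Delta_0$ the gap equation requires $\langle f\rangle_{\hat p}=0$, so
$\Delta_0$ would vanish on all orbits through that point. It would then vanish
in a neighborhood, and hence in the whole connected cloud.

Applying \Eq{mono} to \Eq{second} and letting $\Omega\to0$, we find that
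$K[\Delta;s]$ increases with $\Delta$ for each $s$. Therefore
\begin{equation}
\Theta[\Delta]\ge\Theta[\Delta']\qquad
\mbox{if }0\le\Delta(\rv)\le\Delta'(\rv)\mbox{ for all }\rv\,.
\label{thetamono}
\end{equation}

Our next aim is to show that every solution $\Delta_\Omega$ of the gap
equation satisfies
\begin{equation}
|\Delta_\Omega(\rv)|\le\Delta_0(\rv)\le\Delta_c\,.
\label{gapbound}
\end{equation}
Let $\rv$ be a point where $\Delta_\Omega\ne0$, and take an orbit passing
through it at $t=0$. By Eqs.~(\ref{variation}) and (\ref{mono}),
\begin{equation}
\frac{\delta W}{\delta A(0)}=
2\sum_\nu\big(f[A]-\re e^{-i\phi}f[Ae^{i\phi}]\big)_{t=0}\ge0\,.
\end{equation}
Equation (\ref{contraction}) extends this from finite to infinite orbits.
Averaging over directions and using \Eq{gap}, we find for $A=|\Delta_\Omega|$
\begin{equation}
\Lambda A\le Q[A;0]\qquad\mbox{wherever }A>0\,.
\label{sub}
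\end{equation}
We will show that this implies $A\le B$ for every function $B$ which, wherever
$T_c>0$, obeys
\begin{equation}
B>0\,,\qquad\Lambda B\ge Q[B;0]\,.
\label{super}
\end{equation}
The argument is a variant of the standard one for concave operators
\cite{Krasnoselskii}.

For $\Omega=0$ and a gap $B\ge0$, substitute $a=\tanh\alpha$ and
$b=\tanh\beta$. This gives
\begin{equation}
\dot\alpha=B-\nu\sinh2\alpha\,,\qquad-\dot\beta=B-\nu\sinh2\beta\,,\qquad
f=\tanh\sigma\,,\quad\sigma=\alpha+\beta\,.
\label{alpha}
\end{equation}
Thus $\alpha$, $\beta$, and $f$ are non-negative and increase with $B$. For
constants $\lambda>1$ and $c>0$ one has
$\nu\sinh(2\lambda\alpha+c/\nu)\ge\lambda\nu\sinh2\alpha+c$. Hence
$\lambda\alpha+c/2\nu$ is an upper solution of the first equation
(\ref{alpha}) for the gap $\lambda B+c$, and likewise for $\beta$. It follows
that $f[\lambda B+c]\le\tanh\lambda\sigma+c/\nu$, or
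\begin{equation}
Q[\lambda B+c;0]\le\lambda Q[B;0]-S_\lambda\,,\qquad
S_\lambda=2\pi T\sum_\nu
\langle\lambda\tanh\sigma-\tanh\lambda\sigma\rangle_{\hat p}\,.
\label{concave}
\end{equation}
Each term of $S_\lambda$ is positive for $\sigma>0$ and increases with both
$\lambda$ and $\sigma$.

Suppose now that $A>\lambda_1B$ at some point, with $\lambda_1>1$. For small
$c$, let $\lambda$ be the maximum of $(A-c)/B$ on the compact set $A\ge c$,
which contains no zero of $T_c$. Then $\lambda\ge\lambda_1$, and
$A\le\lambda B+c$ everywhere, with equality at some point $\rv_c$. At that
point the subtraction terms in $Q[A;0]$ and $Q[\lambda B+c;0]$ coincide, so
that
\begin{equation}
\Lambda(\lambda B+c)\le Q[A;0]\le Q[\lambda B+c;0]
\le\lambda\Lambda B-S_{\lambda_1}\,.
\end{equation}
Hence $c\Lambda(\rv_c)\le-S_{\lambda_1}(\rv_c)$, and $\rv_c$ lies in the
compact set $\Lambda\le0$. Near this set $B$ has a positive lower bound. By
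\Eq{alpha}, $S_{\lambda_1}$ then has a positive lower bound on the set,
independent of $c$. Since $\Lambda$ is bounded from below, the limit $c\to0$
gives a contradiction. Thus $A\le B$.

The choice $B=\Delta_0$ proves the first inequality (\ref{gapbound}), and also
the uniqueness of $\Delta_0$. For the second, note that the homogeneous gap
$\Delta_c$ belonging to $T_c^{\max}=\max T_c(\rv)$ satisfies
$Q[\Delta_c;0]=\Delta_c\ln(T/T_c^{\max})\le\Lambda\Delta_c$, which is
\Eq{super}. (For $T\ge T_c^{\max}$ every positive constant satisfies
\Eq{super}, and the gas is normal.)

We can now prove \Eq{main}. Let $\Delta_\Omega$ minimize $F$ at angular
velocity $\Omega$. At $\Omega\pm\eta$ we use the trial functions
$\Delta_\pm=\Delta_\Omega e^{\pm2im\eta s}$, with any smooth real $s$. They
change the phase of $q$ by $\pm\chi$, where
$\chi(t)=2m\eta s[\rv(t)]-2\eta\int_0^tdt'L_z$. Equation (\ref{para}),
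followed by Eqs.~(\ref{mono}) and (\ref{gapbound}), gives
\begin{equation}
\mathcal W[\Delta_+;\Omega+\eta]+\mathcal W[\Delta_-;\Omega-\eta]
-2\mathcal W[\Delta_\Omega;\Omega]\le2R(\eta)\,,\qquad
R(\eta)=\mathcal W[\Delta_0e^{2im\eta s};\eta]\,.
\end{equation}
The right-hand side no longer refers to the rotating state. Setting
$\phi=\chi$ in \Eq{para} shows that $R(2\eta)\le4R(\eta)$. By iteration and
\Eq{second},
\begin{equation}
R(\eta)\le\lim_{n\to\infty}4^nR(\eta/2^n)=\frac{\eta^2}{2}K[\Delta_0;s]\,.
\end{equation}
We return to $F$ by means of \Eq{calW}, use
$F(\Omega\pm\eta)\le F[\Delta_\pm;\Omega\pm\eta]$, and take the infimum over
$s$. The result is
\begin{equation}
F(\Omega+\eta)+F(\Omega-\eta)-2F(\Omega)\le-\Theta[\Delta_0]\,\eta^2
\qquad\mbox{for all }\Omega,\eta\,.
\label{final}
\end{equation}
Moreover, $\mathcal W\ge0$ and the trial function $\Delta=0$ give
\begin{equation}
F(0)\le F(\Omega)+\Trig\Omega^2/2\le0\,.
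\label{bounded}
\end{equation}
The function $F(\Omega)+\Theta\Omega^2/2$ is thus locally bounded and midpoint
concave, and therefore concave. In other words, $L(\Omega)-\Theta\Omega$ never
decreases. This is the first inequality (\ref{main}). The second follows from
Eqs.~(\ref{thetamono}) and (\ref{gapbound}).

The proof also covers metastable branches, for instance those with a fixed
number of vortices. If the solutions at $\Omega\pm\eta$ minimize $F$ within a
fixed neighborhood of $\Delta_\Omega$, then \Eq{final} holds along the branch
for small $\eta$.

\section{Results and discussion}
\label{results}

To make \Eq{main} explicit we need $\Theta[\Delta]$ for a constant gap. This
case is also of interest in itself. In a box of any shape, $T_c(\rv)$ is
constant and $\Delta_0=\Delta_c$ solves \Eq{gap} exactly, whatever the ratio
of the coherence length to the size.

Introduce the scalar product $(v,w)=2\int d\Gamma\,vw$. Then $K=(w,\hat Gw)$
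with $\hat G=G(i\,d/dt)$. Let $w_0=\pv\cdot\uv_0$ be the part of $L_z$
orthogonal to all $\pv\cdot\nablav s$. By \Eq{measure} it is fixed by
$\nablav\cdot(\rho\uv_0)=0$, as in classical hydrodynamics, and
\begin{equation}
J\equiv(w_0,w_0)=\Trig-\Tirr\,.
\end{equation}
We denote by $\overline{g}=(w_0,g(i\,d/dt)w_0)/J$ the average of a function
$g(\eps)$ over the classical frequency spectrum of $w_0$. The choice $w=w_0$
gives $K=J\overline G$. On the other hand, every admissible $w$ has
$(w_0,w)=J$, so the Schwarz inequality gives
$J^2\le(w_0,\hat G^{-1}w_0)\,K$. For any trap we therefore have
\begin{equation}
J\big/\,\overline{G^{-1}}\;\le\;\Trig-\Theta[\Delta]\;\le\;J\,\overline G\,.
\label{means}
\end{equation}
These are analogous to the harmonic and arithmetic mean bounds for composite
media. Both are attained, as we now show.

In a harmonic trap the functions $e_\pm=\omega_xxp_y\pm\omega_yyp_x$ are
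orthogonal, have equal norms, and obey $\ddot e_\pm=-\omega_\pm^2e_\pm$. The
hydrodynamic solution is
\begin{equation}
w_0=\frac{\omega_+e_--\omega_-e_+}{\omega_x^2+\omega_y^2}\,,\qquad
J=\frac{4\omega_x^2\omega_y^2}{(\omega_x^2+\omega_y^2)^2}\,\Trig\,.
\end{equation}
The function $\hat G^{-1}w_0$ lies in the span of $e_\pm$, which is also the
span of $w_0$ and $\pv\cdot\nablav(xy)$. A multiple of it is thus admissible,
and the Schwarz inequality becomes an equality:
\begin{equation}
\Trig-\Theta[\Delta]=J\,
\frac{\omega_+^2+\omega_-^2}{\omega_+^2/G_-+\omega_-^2/G_+}\,.
\end{equation}
This is \Eq{us}. For the self-consistent gas in a harmonic trap we have
therefore shown that
\begin{equation}
\frac{dL}{d\Omega}\ge\Theta\ge\Theta_{\mathit{US}}(\Delta_c)
\qquad\mbox{for all }\Omega\,.
\label{harmonic}
\end{equation}

The other bound is attained for $N$ atoms in a rectangular box with cross
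section $0<x<d_x$, $0<y<d_y$. The classical solution \cite{Lamb} is
$\uv_0=(\partial_y\Psi,-\partial_x\Psi,0)$, where $\nablav^2\Psi=-2$ and
$\Psi=0$ on the side walls:
\begin{equation}
\Psi=\sum_{j,l=1,3,\dots}\frac{32}{\pi^2jl\,k_{jl}^2}
\sin\frac{j\pi x}{d_x}\sin\frac{l\pi y}{d_y}\,,\qquad
k_{jl}^2=\frac{\pi^2j^2}{d_x^2}+\frac{\pi^2l^2}{d_y^2}\,.
\end{equation}
By the usual method of images, the orbits unfold into straight lines and $\uv$
into a periodic field. Different wave vectors then decouple in $K$. After the
average over directions, so do the transverse and longitudinal components. The
field $\uv_0$ is purely transverse, while a change of $s$ adds a purely
longitudinal field and can only increase $K$. Hence $w_0$ is the minimizer,
and
\begin{equation}
\Theta=\Trig-\frac{256\,Nm}{\pi^4}\sum_{j,l=1,3,\dots}
\frac{1}{j^2l^2k_{jl}^2}\;\frac34\int_{-1}^1\!d\xi\,(1-\xi^2)\,G(v_Fk_{jl}\xi)\,,
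\label{box}
\end{equation}
with the Fermi velocity $v_F$ and, for rotation about the central axis,
$\Trig=Nm(d_x^2+d_y^2)/12$. Unlike \Eq{us}, this formula is fully
self-consistent. It holds at all temperatures and to all orders in the
coherence length.

Equation (\ref{means}) also controls the error of the two-fluid value
$\Theta_{\mathit{2f}}=\Trig-JG(0)$. With $E_1^2=\pi^2T^2+\Delta^2$, \Eq{G}
implies $G(0)/(1+\eps^2/4E_1^2)\le G(\eps)\le G(0)$, and so
\begin{equation}
0\le\Theta[\Delta]-\Theta_{\mathit{2f}}\le
JG(0)\,\frac{\overline{\eps^2}}{4E_1^2+\overline{\eps^2}}\,.
\end{equation}
The energy $E_1$ stays of the order of the zero-temperature gap up to $T_c$.
For a constant gap in any trap, this establishes two observations made in
Ref.~\cite{US} for the harmonic case: the finite size increases $\Theta$, and
the correction is governed by the gap at $T=0$ rather than by $\Delta(T)$.

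Let us finally return to arbitrary profiles and draw three consequences.
First, at fixed $V$ the moment of inertia cannot increase when the attraction
is increased. The self-consistent gap for the larger $T_c(\rv)$ satisfies
\Eq{super} for the smaller one, so \Eq{thetamono} applies.

Second, since $F(\Omega)$ is even, \Eq{main} implies $L/\Omega\ge\Theta$.
Suppose that a measurement at any angular velocity gives
$L/\Omega<\Theta[\Delta_*]$ for some constant $\Delta_*$. Then the gap of the
gas at rest must exceed $\Delta_*$ somewhere. One need not know whether the
linear regime was reached or whether vortices were present.

Third, the deviation from rigid rotation is bounded in both directions. Let
$E_c=-F(0)$ be the condensation energy, $\delta\Theta=\Trig-\Theta$, and
$U(\Omega)=F(\Omega)-F(0)+\Trig\Omega^2/2$. By \Eq{bounded}, $0\le U\le E_c$.
The function $U-\delta\Theta\,\Omega^2/2$ is even, concave, and zero at
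$\Omega=0$. Hence $U\le\delta\Theta\,\Omega^2/2$, and for all $\eta$
\begin{equation}
0\le U(\Omega+\eta)\le U(\Omega)+(\Trig\Omega-L)\,\eta
+\delta\Theta\,\eta^2/2\,.
\end{equation}
The discriminant of the right-hand side cannot be positive. This means
$(\Trig\Omega-L)^2\le2\,\delta\Theta\,U$, and therefore
\begin{equation}
|L-\Trig\Omega|\le
\min\big\{\delta\Theta\,|\Omega|\,,\ \sqrt{2\,\delta\Theta\,E_c}\big\}\,.
\label{band}
\end{equation}
The normal state has $U=E_c$, so in equilibrium pairing survives at least up
to $\Omega=\sqrt{2E_c/\delta\Theta}$. This is the familiar estimate for the
rotational collapse of pairing \cite{MV}, obtained by intersecting two
parabolas. Here it is a lower bound.

\section{Summary and conclusions}
\label{summary}

We have studied a rotating BCS gas with its self-consistent gap, without
expanding in $\hbar\omega/\Delta$ or in the angular velocity. On each
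classical orbit the free-energy cost of a phase increases with the gap and
obeys a parallelogram inequality. It follows that rotation nowhere raises the
gap, and that $dL/d\Omega$ takes its smallest value at $\Omega=0$. That value
is given by \Eq{theta} in any trap, and explicitly by \Eq{box} in a
rectangular box. In a harmonic trap it is bounded from below by the
Urban-Schuck formula at the central gap. We do not expect this last bound to
be tight when the outer part of the cloud is weakly paired. An accurate number
then requires the evaluation of \Eq{theta} with the actual profile, which we
have not carried out.

The results are statements about the quasiclassical mean-field functional
(\ref{F}), whose minimizers we have assumed to exist and to be H\"older
continuous. They make no claim about shell effects, about rotation near the
centrifugal limit, or about the unitary gas. On the other hand, the
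derivation of \Eq{main} did not use the particular form of $L_z$. Through the
analogy noted in Ref.~\cite{US}, it applies as well to the orbital magnetism
of a clean superconducting grain with negligible screening: the differential
susceptibility is most diamagnetic at zero field.

\appendix*
\section{Removal of the cutoffs}

Here we derive \Eq{boson}. Write $M=\int d^2\zeta\,(y\mathcal V+y^*\mathcal
V^*)$, with $\mathcal V=e^{\gamma/2}e^{i\theta}/2\ell$ and
$y=q/(4\pi^2T|\zeta|)$. The function $y$ is bounded and supported in an
annulus. We use two results of Ref.~\cite{BW} (Theorem 5.1 and the results on
free-field charge correlations in Sects.~2 and 5, at $\beta=4\pi$). They hold
for bounded $y$ of compact support, in the limit $\ell\to0$ followed by
$\kappa\to0$.

(i) The function $\langle e^{\lambda M}\rangle\exp(-\lambda^2\Var M/2)$
converges, locally uniformly in complex $\lambda$, to an entire function
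$\mathcal E(\lambda)$.

(ii) The mean of $M$ tends to zero. Each cumulant of order three or higher
converges to the absolutely convergent integral of the corresponding connected
correlation function of massless Dirac fermions. In our normalization the odd
cumulants vanish, and that of order $2n\ge4$ becomes
$(2n)!\,(-1)^{n-1}I_n/n$, where
\begin{equation}
I_n=\int\prod_{j=1}^n
\frac{d^2\zeta_j\,d^2\zeta_j'\;y(\zeta_j)\,y^*(\zeta_j')}
{(\zeta_j-\zeta_j')\,(\zeta_{j+1}-\zeta_j')^*}\,,\qquad\zeta_{n+1}=\zeta_1\,.
\end{equation}

We first evaluate $I_n$. In the variables $t$ and $0\le\tau<1/T$, the Jacobian
$(2\pi T|\zeta|)^2$ cancels all factors $|\zeta|$. The effect is to replace
$y$ by $q$ and $1/(\zeta-\zeta')$ by $g[t-t'+i(\tau-\tau')]$, with
$g(z)=T/(2\sinh\pi Tz)$. For $\re z>0$ one has $g(z)=T\sum_\nu e^{-\nu z}$,
and $g$ is odd. Convolution with $g$ therefore acts on the Matsubara component
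$e^{-i\nu\tau}$ as $P_\nu=(d/dt+\nu)^{-1}$, and on $e^{i\nu\tau}$ as
$-P_\nu^\dagger$. Hence
\begin{equation}
I_n=2\re\sum_\nu\Tr\mathcal B_\nu^n\,,\qquad
\mathcal B_\nu=q^*P_\nu\,q\,P_\nu^\dagger\,.
\end{equation}
The squared Hilbert-Schmidt norm of $\mathcal B_\nu$ is $O(\nu^{-3})$. The
product
\begin{equation}
\prod_\nu\det(1+\lambda^2\mathcal B_\nu)\det(1+\lambda^2\mathcal B_\nu^\dagger)\,
e^{-2\lambda^2\re\Tr\mathcal B_\nu}
\end{equation}
is thus entire. By (i) and (ii) it has the same Taylor series as
$\mathcal E(\lambda)$, so the two agree for all $\lambda$.

By the Cauchy-Binet formula, the $n$th term of the Fredholm series of
$\det(1+\mathcal B_\nu)$ is the integral of
$\prod_jq^*(t_j)q(t_j')\,[\det P_\nu(t_i,t_j')]^2$ over ordered $t_j$ and
ordered $t_j'$. The kernel $P_\nu(t,t')$ equals $e^{-\nu(t-t')}$ for $t>t'$
and zero otherwise. Its determinant therefore equals
$\prod_je^{-\nu(t_j-t_j')}$ if $t_1'<t_1<\dots<t_n'<t_n$, and vanishes
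otherwise. Comparison with \Eq{D} gives $\det(1+\mathcal B_\nu)=D_\nu$.
Consequently $\ln\mathcal E(1)=\ln Z[q]-Z_2[q]$, where $Z_2$ is the quadratic
part of \Eq{Z}:
\begin{equation}
Z_2[q]=\sum_\nu\Big(2\re\Tr\mathcal B_\nu-\frac1\nu\int\!dt\,|q|^2\Big)
=-\int\!dt\,dt'\,\frac{|q(t)-q(t')|^2}{4\sinh2\pi T|t-t'|}\,.
\label{Z2}
\end{equation}

It remains to compare $Z_2$ with $\Var M/2$. By \Eq{cov}, the connected
correlation of $\mathcal V$ with $\mathcal V$ is bounded by
$\langle\mathcal V\rangle^2$, which tends to zero. That of $\mathcal V$ with
$\mathcal V^*$ tends to $|\zeta-\zeta'|^{-2}$, and on bounded sets it is
dominated by a multiple of this limit. Restrict $t$ and $t'$ to a fixed
interval containing the support of $q$ in its interior, and insert
\begin{equation}
2\re q(t)q^*(t')=|q(t)|^2+|q(t')|^2-|q(t)-q(t')|^2\,.
\end{equation}
The first two terms give an expression of the form
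$\int dt\,C_{\ell\kappa}|q|^2$. Since $q$ is H\"older continuous, the last
term converges by dominated convergence. Because
$\int d\tau\,d\tau'\,|g|^2=1/(2\sinh2\pi T|t-t'|)$, its limit is the integral
(\ref{Z2}) restricted to the interval. The remainder of that integral is again
local in $|q|^2$ and can be absorbed in $C_{\ell\kappa}$. Thus
$\Var M/2-\int dt\,C_{\ell\kappa}|q|^2\to Z_2[q]$. Together with (i) at
$\lambda=1$, this proves \Eq{boson}.

\end{document}
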